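\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\DeclareMathOperator{\tr}{tr}

\title{Genus three relative trisections of corks via pure braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takahashi proved that the Akbulut cork has trisection genus $3$, and that infinitely many corks have this genus. We give a simpler proof of both results. The upper bound comes from a diagram associated with a closed pure $3$-braid, and is checked on a $3\times3$ table of intersection numbers. The lower bound comes from an explicit pair of $2\times2$ matrices. It uses neither the hyperbolicity of the boundary nor a classification of exceptional surgeries.
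\end{abstract}

\maketitle

\section{Introduction}

Trisections, due to Gay and Kirby \cite{GK}, present a smooth $4$-manifold as a union of three $1$-handlebodies meeting along a surface. For a manifold with boundary they are called relative trisections, and Castro, Gay, and Pinz\'on-Caicedo \cite{CGP1} showed how to encode them by curves on that surface. The least possible genus of the surface is the trisection genus of the manifold.

The first computations of this invariant for contractible manifolds other than the $4$-ball were the following.

\begin{thm}[Takahashi \cite{T1}]\label{main1}
The Akbulut cork has trisection genus $3$.
\end{thm}

\begin{thm}[Takahashi \cite{T1}]\label{main2}
Infinitely many pairwise non-homeomorphic corks have trisection genus $3$.
\end{thm}

In \cite{T1}, the upper bound is obtained by drawing a diagram, standardizing its pairs of curve systems through sequences of pictures, and recognizing the manifold by Kirby calculus. The lower bound is deduced from the hyperbolicity of the boundary. This is proved with classifications of exceptional surgeries such as \cite{IJM}, together with an earlier hyperbolicity result for the boundary of the Akbulut cork. (For Theorem~\ref{main2} alone, Thurston's Dehn surgery theorem suffices.) A second proof of Theorem~\ref{main1} in \cite{T2} follows the same plan, with another diagram and Yamada's classification \cite{Y}.

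In this paper, we replace both steps by direct arguments. We use the Mazur-type manifolds $V_n$ given by the $2$-bridge links $C(2n+2,2,-2n)$, the first of which is the Akbulut cork.

For the upper bound, we show that a whole class of handlebody diagrams built on pure $3$-braids have genus $3$ trisections (Proposition~\ref{prop:braid}). The proof does not depend on the braid word, and a single handle cancellation identifies $V_n$ as a member of the class.

For the lower bound, we show that if a contractible manifold has trisection genus at most $2$, then every diffeomorphism of its boundary preserves the traces of $\SL$-representations up to sign. We then write down a representation whose traces are changed by the cork involution of $V_n$.

Several ingredients come from earlier work. Tubing a page along attaching circles and adding cancelling pairs are techniques of \cite{CGP2}. Our construction extends the genus $2$ trisections of disk bundles over $S^2$ in \cite{CGP1}; see also the diagrams of torus knot traces in \cite{T3}. The reduction of the lower bound to planar open books is taken from \cite{T1}. So is the use of the Casson invariant to distinguish the corks, which is credited there to Oba. The cork property is proved by the argument of Akbulut and Matveyev \cite{AM}, as in \cite{T1}. The action of Akbulut's involution on instanton homology, which is built from $\mathrm{SU}(2)$-representations, is discussed in \cite[Section~9.3]{RS}, although we do not use it.

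\section{Preliminaries}

\subsection{Notation and conventions}

Manifolds are smooth, compact, connected, and oriented, and $\Sigma_{g,b}$ is the surface of genus $g$ with $b$ boundary circles. We regard $[-1,1]$ as an arc of $\partial D^2$. Braids are read upward, and $\sigma_i$ is the right-handed half twist of the strands $i$ and $i+1$. A box in a figure contains the indicated number of half twists. Reversing the orientation of a $4$-manifold does not affect its trisection genus.

\subsection{Relative trisections}

We use $(g,k;p,b)$-relative trisections as defined in \cite{CGP1}. The central surface is $\Sigma_{g,b}$, the sectors are copies of $\natural^k(S^1\times D^3)$, and the definition requires $k\geq 2p+b-1$. We need two general facts.

\begin{prop}[{\cite[Lemma~11]{CGP1}, \cite[Corollary~2.10]{CO}}]\label{prop:basic}
If $X$ has a $(g,k;p,b)$-relative trisection, then $\partial X$ has an open book with page $\Sigma_{p,b}$, and $\chi(X)=g-3k+3p+2b-1$.
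\end{prop}

Call two systems of $g$ disjoint simple closed curves on $\Sigma_{g,b}$ \emph{dual} if they can be numbered so that curves with the same number cross once and curves with different numbers are disjoint. Dual systems form the standard pair of type $(g,b-1;0,b)$. For this type, the passage from a diagram to a $4$-manifold reads as follows.

\begin{thm}[{\cite[Theorem~3]{CGP1}, \cite[Section~2.2]{KM}}]\label{thm:diagram}
Let $F=\Sigma_{0,b}$. Let $\Sigma\subset F\times[-1,1]$ be obtained by stabilizing $F\times\{0\}$ $g$ times, with dual systems $\alpha$ and $\beta$ bounding disks above and below $\Sigma$. Suppose that a system $\gamma$ is dual to $\beta$, and that $\alpha$ and $\gamma$ become dual after handle slides. Then the manifold obtained from $F\times D^2$ by attaching $2$-handles along $\gamma$, framed by $\Sigma$, has a $(g,b-1;0,b)$-relative trisection.
\end{thm}

\subsection{Corks}\label{sub:corks}

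A \emph{cork} is a contractible $4$-manifold with a smooth involution of its boundary that extends inside as a homeomorphism but not as a diffeomorphism. An orientation-preserving involution always extends as a homeomorphism \cite{F,B}.

Let $U\cup K$ be a $2$-bridge link with linking number $\pm1$. Putting a dot on $U$ and the framing $0$ on $K$ gives a contractible manifold $V$ with one handle of each index $0,1,2$, that is, a \emph{Mazur-type} manifold. Its boundary is the result of $0$-surgery on both components.

Recall that a rotation of $S^3$ of order $2$ exchanges $U$ and $K$. Indeed, the hyperelliptic involutions of the four-punctured bridge sphere permute the punctures transitively and extend over every rational tangle. This rotation induces an orientation-preserving involution $\tau$ of $\partial V$, which exchanges the unoriented, $0$-framed meridians $\mu_U$ and $\mu_K$.

The manifold underlying the \emph{Akbulut cork} \cite{A} arises in this way from the Mazur link, which consists of the Mazur pattern and a meridian of its solid torus. In Conway notation this link is $C(4,1,2)=C(4,2,-2)$; see for instance \cite[Section~4]{PX}.

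\section{Genus $3$ relative trisections from pure braids}

We begin with the general construction.

\begin{prop}\label{prop:braid}
Let $w$ be a word in $\sigma_1^{\pm2}$ and $\sigma_2^{\pm2}$, and let $U$, $K$, $C$ be the closures of its first, second, and third strands. Define a $4$-manifold $X$ by putting dots on the unlink $U\cup C$, giving $K$ any framing, and adding a $(-1)$-framed meridian of $C$. Then $X$ has a $(3,3;0,4)$-relative trisection.
\end{prop}

\begin{proof}
\emph{Step 1: flattening $K$.}
Write $S^3=\partial(D^2\times D^2)$, with closed braids lying in $D^2\times\partial D^2$. The braid $w$ can be realized by moving only the middle strand. Hence the dotted circles describe $F_0\times D^2$, where $F_0$ is a disk with two holes, and $K\subset F_0\times\partial D^2$ is the graph of a loop $\partial D^2\to F_0$.

Let $N$ be a closed collar of the outer boundary of $F_0$, and let $v$ be a point on its inner edge. Homotope the loop so that it avoids $N$ on $(-\frac12,\frac12)$ and stays at $v$ elsewhere. The circle $\{v\}\times\partial D^2$ bounds a meridian disk of the solid torus $(N\times\partial D^2)\cup(\partial D^2\times D^2)$. Push the constant part of $K$ across this disk. Now $K$ lies in $F_0\times[-1,1]$ and consists of the segment $\{v\}\times[-\frac12,\frac12]$ and one monotone arc.

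The upper and lower halves of $K$ each have a single critical point. They are therefore parallel, outside $\operatorname{Int}N\times[-1,1]$, to embedded arcs $a_1$ and $c_1$ in $F_0\times\{0\}$. These arcs have the same endpoints and meet $N$ only at the endpoint $v$. They may cross each other many times. We recover $K$ by pushing $a_1$ up and $c_1$ down.

\emph{Step 2: adding a cancelling pair.}
Make a new hole in $N$ close to $v$, and call the resulting surface $F\cong\Sigma_{0,4}$. Draw a small circle enclosing $v$ and the new hole. It crosses each of $a_1$ and $c_1$ once. Divide it into an arc $a_2$ crossing $c_1$ and an arc $c_2$ crossing $a_1$ (Figure~\ref{fig:local}). Push $a_2$ up and $c_2$ down, and attach a $0$-framed $2$-handle along the resulting knot.

The new hole adds a $1$-handle with cocore $\eta\times D^2$, where $\eta\subset N$ is an arc from the hole to the outer boundary. The new $2$-handle runs over this $1$-handle once, and no other $2$-handle does. So the pair cancels, and the manifold is still $X$.

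Finally, the $(-1)$-framed meridian of $C$ is a circle in $F$ around the hole of $C$, small enough to miss all the arcs above. Divide it into two arcs $a_3$ and $c_3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.9]
\fill[gray!15] (-3,-1.6) rectangle (3,0);
\draw (-3,-1.6)--(3,-1.6);
\node at (2.5,-.8) {$N$};
\draw[dashed] (0,-.7)--(0,-1.6);
\node at (.25,-1.3) {$\eta$};
\filldraw[fill=white] (0,-.5) circle (.2);
\draw[red] (0,0)--(-1.4,1.4) node[left] {$a_1$};
\draw[green!50!black] (0,0)--(1.4,1.4) node[right] {$c_1$};
\draw[red] (-135:1) arc (-135:90:1);
\draw[green!50!black] (90:1) arc (90:225:1);
\node[red] at (1.35,.25) {$a_2$};
\node[green!50!black] at (-1.35,.25) {$c_2$};
\fill (0,0) circle (.06);
\fill (90:1) circle (.06);
\fill (225:1) circle (.06);
\node at (0,.35) {$v$};
\end{tikzpicture}
\caption{The surface $F$ near $v$.}\label{fig:local}
\end{figure}

\emph{Step 3: the diagram.}
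Tube $F\times\{0\}$ along the three pushed-up arcs $a_i$ to get $\Sigma\cong\Sigma_{3,4}$. Define three curve systems as follows.
\begin{itemize}
\item $\alpha_i$ is $a_i$, closed up along the underside of the $i$th tube.
\item $\beta_i$ is a meridian of the $i$th tube.
\item $\gamma_i$ is $c_i$, closed up along the $i$th tube, and winding around it so that the surface framing is that of the $i$th $2$-handle.
\end{itemize}
Both $\alpha$ and $\gamma$ are dual to $\beta$, and $\gamma$ is the framed attaching link of $X$.

For $i=2,3$, the circle $a_i\cup c_i$ is embedded in $F$. Closing $c_i$ along the top of the tube then gives a $0$-framed curve disjoint from $\alpha_i$. One turn around the tube changes the framing by one and creates one intersection. Therefore
\[
\bigl(|\alpha_i\cap\gamma_j|\bigr)=
\begin{pmatrix} r&1&0\\ 1&0&0\\ 0&0&1\end{pmatrix}
\qquad\text{for some } r\geq0.
\]
If $r>0$, take a point of $\alpha_1\cap\gamma_1$ that is adjacent along $\gamma_1$ to the point $\alpha_2\cap\gamma_1$. Slide $\alpha_1$ over $\alpha_2$ along the subarc of $\gamma_1$ between them. This lowers $r$ by one. It changes no other entry, because $\alpha_2$ misses $\gamma_2$ and $\gamma_3$. After $r$ slides, $\alpha$ and $\gamma$ are dual, and Theorem~\ref{thm:diagram} applies.
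\end{proof}

\begin{defi}\label{def:V}
For $n\geq1$, take the braid $\sigma_1^{2n+2}\sigma_2^{-2}\sigma_1^{-2n}$. Close its first strand to form $U$, and join its second and third strands at the top and at the bottom to form $K$. The result is the $2$-bridge link $L_n=C(2n+2,2,-2n)$ of Figure~\ref{fig:links}(a), whose linking number is $(n+1)-n=1$. Let $(V_n,\tau)$ be the pair associated with $L_n$ in Subsection~\ref{sub:corks}.
\end{defi}

In particular, $V_1$ is the Akbulut cork.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,x=6mm,y=6mm,
 bx/.style={draw,fill=white,minimum width=10mm,minimum height=4.5mm,
            inner sep=0pt,font=\scriptsize},
 rc/.style={rounded corners=2.5mm}]
\draw[rc] (-1,0) rectangle (0,6);
\draw[rc] (1,0) rectangle (2,6);
\node[bx] at (.5,1.5) {$2n+2$};
\node[bx] at (1.5,3) {$-2$};
\node[bx] at (.5,4.5) {$-2n$};
\node at (-.5,6.5) {$U$}; \node at (1.5,6.5) {$K$};
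\node at (.5,-.8) {(a)};
\begin{scope}[shift={(6,0)}]
\draw[rc] (-1,0) rectangle (0,6);
\draw[rc] (1,0) rectangle (4,6);
\draw[rc] (2,.4) rectangle (3,5.6);
\node[bx] at (.5,1.2) {$2n+2$};
\node[bx] at (1.5,2.4) {$2$};
\node[bx] at (.5,3.6) {$-2n$};
\node[bx] at (1.5,4.7) {$-2$};
\node at (-.5,6.5) {$U$}; \node at (2.5,6.5) {$K$};
\node at (3.5,3) {$C$};
\node at (1.5,-.8) {(b)};
\end{scope}
\begin{scope}[shift={(14,0)}]
\draw (.5,3) arc (180:0:1 and .3);
\draw[white,line width=4pt] (1,3.1)--(1,3.5) (2,3.1)--(2,3.5);
\draw[rc] (-1,0) rectangle (0,6);
\draw[rc] (1,0) rectangle (2,6);
\draw[white,line width=4pt] (.8,2.786) arc (225.6:314.4:1 and .3);
\draw (.5,3) arc (180:360:1 and .3);
\node[bx] at (.5,1.5) {$2n+2$};
\node[bx] at (.5,4.5) {$-2n$};
\node at (-.5,6.5) {$U$}; \node at (1.5,6.5) {$K$};
\node at (3,3) {$C$};
\node at (.5,-.8) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The link $L_n$. (b), (c) The closure of $w_n$.}\label{fig:links}
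\end{figure}

\begin{lem}\label{lem:upper}
Each $V_n$ has a $(3,3;0,4)$-relative trisection.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:braid} to
\[
w_n=\sigma_1^{2n+2}\,\sigma_2^{2}\,\sigma_1^{-2n}\,\sigma_2^{-2},
\]
with the framing $0$ on $K$. The component $C$ has four crossings, all with $K$, at which it passes under, over, over, and under. So $C$ just encircles two oppositely oriented strands of $K$, as in Figure~\ref{fig:links}(c). Cancelling the dotted circle $C$ against its $(-1)$-framed meridian puts a left-handed full twist in these strands. The framing of $K$ stays $0$, since $\operatorname{lk}(K,C)=0$. What remains is the diagram of $V_n$.
\end{proof}

The next two propositions are needed only for Theorem~\ref{main2}.

\begin{prop}\label{prop:distinct}
No two of the manifolds $V_n$ are homeomorphic.
\end{prop}

\begin{proof}
Blowing down the meridian of $C$ shows that $\partial V_n$ is the surgery on Figure~\ref{fig:links}(c) with coefficients $0,0,+1$ on $U,K,C$. In that figure $U\cup K$ is a Hopf link, and surgery on it gives $S^3$. Thus $\partial V_n$ is $(+1)$-surgery on a knot $J_n\subset S^3$, the image of $C$.

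The Alexander module of $J_n$ is presented by the equivariant linking matrix of the lifts of $U$ and $K$ to the infinite cyclic cover of $S^3-C$ \cite[Section~7C]{R}. The circle $U$ bounds a disk missing $C$, so its lifts form a $0$-framed unlink. A lift of $K$ winds $n+1$ times around one of them and $-n$ times around the next. The matrix is therefore
\[
\begin{pmatrix}0&f(t)\\ f(t^{-1})&*\end{pmatrix},
\qquad f(t)=n+1-nt,
\]
and $\Delta_{J_n}(t)=f(t)f(t^{-1})$. Casson's surgery formula \cite{S} gives $\lambda(\partial V_n)=\frac12\Delta_{J_n}''(1)=-n(n+1)$. These numbers have distinct absolute values.
\end{proof}

\begin{prop}\label{prop:cork}
Each $V_n$ is Stein, and $(V_n,\tau)$ is a cork.
\end{prop}

\begin{proof}
Regard $U$ in $L_n$ as a vertical axis, and project $K$ to a cylinder around it. The second strand of the braid climbs $n+1$ turns to the right, hooks around the third strand, and climbs $n$ turns to the left. The third strand descends in front of both coils. This diagram is the Legendrian front of Figure~\ref{fig:front}. The third strand has $n$ positive crossings with the lower coil, two positive crossings with the hook, and $n-1$ negative crossings with the upper coil. There are two left cusps, so
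\[
tb(K)=n+2-(n-1)-2=1.
\]
The meridian $\mu_U$ is a horizontal line, with $tb(\mu_U)=0$. Attaching $2$-handles with framing $tb-1$ gives a Stein manifold \cite[Proposition~2.3]{G}. Hence $V_n$ is Stein, and so is the manifold $V_n'$ obtained by attaching a further $2$-handle along $\mu_U$ with framing $-1$.

The $0$-framed knot $\mu_K$ bounds a framed disk in $V_n$, the cocore of the $2$-handle. If $\tau$ extended to a diffeomorphism, the same would hold for $\mu_U$. Then $V_n'$ would contain a smoothly embedded sphere of self-intersection $-1$, which no Stein surface does \cite{AM,LM}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,x=9mm,y=7mm,hz/.style={out=0,in=180}]
\draw[thin,dashed] (0,.2)--(0,5.6) (8,.2)--(8,5.6);
\draw (0,.5) to[hz] (8,1.2);
\draw (0,1.2) to[hz] (8,1.9);
\draw (0,1.9) to[hz] (5.2,2.8);
\draw (0,3.7) to[hz] (5.2,2.8);
\draw (0,4.4) to[hz] (8,3.7);
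\draw (2.4,4.6) to[hz] (5,4.9) to[hz] (8,4.4);
\draw (5.5,.5)--(8,.5);
\draw[blue] (2.4,4.6) to[hz] (4.2,3.6);
\draw[blue] (1.2,2.8) to[hz] (4.2,3.6);
\draw[blue] (1.2,2.8) to[hz] (5.5,.5);
\draw[red] (0,5.3)--(8,5.3) node[right] {$\mu_U$};
\node[right] at (8,1.2) {$n+1$ strands};
\node[right] at (8,4.05) {$n$ strands};
\end{tikzpicture}
\caption{A front of $K$, drawn for $n=2$, with the third strand in blue. The dashed sides are joined through the $1$-handle.}\label{fig:front}
\end{figure}

\begin{rem}
We do not claim that these corks are new. Their boundaries have the same Casson invariants as those of the corks $M_n$ in \cite{T1}, but no identification of the two families is needed here.
\end{rem}

\section{A lower bound for the trisection genus from traces}

The first lemma is the counting argument of \cite[Section~4]{T1} in the case that we need.

\begin{lem}\label{lem:count}
If a contractible $4$-manifold $X$ has trisection genus at most $2$, then $\partial X$ has an open book with page $\Sigma_{0,3}$.
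\end{lem}

\begin{proof}
Since $\chi(X)=1$ and $k\geq2p+b-1$, Proposition~\ref{prop:basic} gives
\[
2\geq g=3k-3p-2b+2\geq 3p+b-1.
\]
So $p=0$ and $b\leq3$. If $b<3$, stabilize the open book to add boundary components.
\end{proof}

\begin{lem}\label{lem:trace}
Let $Y$ be the boundary of a contractible $4$-manifold, and suppose that $Y$ has an open book with page $\Sigma_{0,3}$. Put $G=\pi_1(Y)$. Then
\[
\tr\rho(\varphi(y))=\pm\tr\rho(y)
\]
for every $y\in G$, every automorphism $\varphi$ of $G$, and every homomorphism $\rho\colon G\to\SL$.
\end{lem}

\begin{proof}
The monodromy is a product of powers of the three boundary twists, say with exponents $m_1,m_2,m_3$. Thus $Y$ is a Dehn filling of $\Sigma_{0,3}\times S^1$, and
\[
G=\langle x_1,x_2,x_3,h\mid x_1x_2x_3=1,\ x_1^{m_1}=x_2^{m_2}=x_3^{m_3}=h\rangle,
\]
where the central element $h$ is the circle factor. As $Y$ is a homology sphere, $G$ is perfect and $m_1m_2+m_2m_3+m_3m_1=\pm1$. In particular, the $m_i$ are pairwise coprime.

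If some $m_i=\pm1$, then $x_i$ is central, so $G$ is abelian and hence trivial. This covers the case where an exponent is $0$, since the other two are then $\pm1$. If the $|m_i|$ are $2,3,5$, then $Y$ is the Poincar\'e sphere, which is excluded by Rohlin's theorem. In all other cases $T=G/\langle h\rangle$ is a hyperbolic triangle group. Its center is trivial, so $\langle h\rangle$ is the center of $G$, and $\varphi$ descends to $T$.

Every automorphism of a cocompact Fuchsian group is induced by a homeomorphism of the quotient orbifold \cite{M}. Here the orbifold is a sphere with three cone points of distinct orders. The homeomorphism fixes each of them, so it is isotopic to the identity or to the reflection in a circle through them. Up to conjugation, $\varphi$ therefore acts on $T$ by $(x_1,x_2)\mapsto(x_1^e,x_2^e)$ with $e=\pm1$. Writing $y$ as a word $W(x_1,x_2)$, we conclude that $\varphi(y)$ is conjugate to $W(x_1^e,x_2^e)h^j$ for some $j$.

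We have $\rho(h)=\pm I$. Otherwise $\rho(G)$ would lie in the centralizer of $\rho(h)$, which is abelian, and $\rho$ would be trivial. Finally, the trace of a word in $A,B\in\SL$ is a polynomial in $\tr A$, $\tr B$, and $\tr AB$. These three numbers do not change when $A$ and $B$ are both inverted.
\end{proof}

We now show that the involution of $\partial V_n$ violates this conclusion. The use of the matrix $QP-PQ$ below is a device of J{\o}rgensen \cite{J}.

\begin{lem}\label{lem:rep}
For each $n\geq1$, there is a homomorphism $\rho\colon\pi_1(\partial V_n)\to\SL$ with $\tr\rho(\mu_U)\neq\pm\tr\rho(\mu_K)$.
\end{lem}

\begin{proof}
Put $\zeta=e^{2\pi i/(2n+1)}$ and $x=\zeta+\zeta^{-1}$, and choose $z,z'\in\mathbb{C}$ with
\[
z+z'=x^2,\qquad zz'=2x^2-3.
\]
Then $(z-z')^2=(x^2-2)(x^2-6)$. Since $\zeta$ has odd order, $x^2\notin\{0,2,6\}$, and so $z\neq\pm z'$. Define
\[
P=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},\qquad
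Q=\begin{pmatrix}\zeta^{-1}&0\\z-2&\zeta\end{pmatrix},\qquad
E=Q^{-1}P^{-1}QP.
\]
We have $P^{2n+1}=Q^{2n+1}=I$, and the usual trace identities give
\[
\tr PQ=z,\qquad \tr Q^{-1}P=x^2-z=z',\qquad \tr E=2x^2-zz'-2=1.
\]
Thus $E=I-E^{-1}$, so the invertible matrix $D=QPE$ equals $QP-PQ$. From $P^2=xP-I$ and $Q^2=xQ-I$ we get $PDP=QDQ=D$. That is, conjugation by $D^{\pm1}$ inverts both $P$ and $Q$. Substituting $E=(QP)^{-1}D$, we obtain
\begin{align}
E^{-1}(Q^{-1}P)E&=D^{-1}(QPQ^{-2})D=Q^{-1}P^{-1}Q^2,\label{e1}\\
E^{-1}(P^{-2}QP)E&=D^{-1}(QP^{-1})D=Q^{-1}P,\label{e2}\\
EQE^{-1}&=(QP)^{-1}Q^{-1}(QP)=P^{-1}Q^{-1}P.\label{e3}
\end{align}

Orient the three strands of the braid in Definition~\ref{def:V} upward. The Wirtinger relations say that a box $\sigma_i^{2m}$ conjugates its incoming meridians $A,B$ by $(AB)^m$, where conjugation by $M$ means $A\mapsto MAM^{-1}$. Assign matrices to the meridians as follows.
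\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 &\text{first}&\text{second}&\text{third}\\ \hline
\text{bottom}&QP&P^{-1}Q^{-1}P^2&P^{-2}QP\\
\text{after }\sigma_1^{2n+2}&PQ&Q^{-1}P&P^{-2}QP\\
\text{after }\sigma_2^{-2}&PQ&Q^{-1}P^{-1}Q^2&Q^{-1}P\\
\text{after }\sigma_1^{-2n}&QP&P^{-1}Q&Q^{-1}P
\end{array}
\]
The products $AB$ entering the three boxes are $P^2$, $E$, and $Q^2$. The boxes therefore conjugate by $P^{2n+2}=P$, by $E^{-1}$, and by $Q^{-2n}=Q$. So each row follows from the preceding one, using \eqref{e1} and \eqref{e2} for the middle box. The first and last rows have the same first entry, and in both of them the other two entries are mutually inverse. Hence the table defines a representation $\rho$ of $\pi_1(S^3-L_n)$.

To read off a $0$-framed longitude, multiply from right to left the conjugating elements met along the component. Then correct by a power of the initial meridian, so that the exponent sum in the meridians of that component is $0$. For both $U$ and $K$, the sum before correction is $(n+1)-n=1$. Since $K$ goes up the second strand and down the third, the longitudes of $U$ and $K$ are sent to
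\[
(Q\cdot P)(QP)^{-1}
\qquad\text{and}\qquad
(E\cdot Q\cdot E^{-1}\cdot P)(P^{-1}Q^{-1}P^2)^{-1}.
\]
Both equal $I$, the second by \eqref{e3}. So $\rho$ factors through $\pi_1(\partial V_n)$. The second row of the table shows that $\tr\rho(\mu_U)=z$ and $\tr\rho(\mu_K)=z'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
The involution $\tau$ induces an automorphism of $\pi_1(\partial V_n)$ taking $\mu_U$ to a conjugate of $\mu_K^{\pm1}$. By Lemmas~\ref{lem:trace} and~\ref{lem:rep}, $\partial V_n$ has no open book with page $\Sigma_{0,3}$. So the trisection genus of $V_n$ is at least $3$ by Lemma~\ref{lem:count}, and it equals $3$ by Lemma~\ref{lem:upper}. The case $n=1$ is Theorem~\ref{main1}. Propositions~\ref{prop:distinct} and~\ref{prop:cork} then give Theorem~\ref{main2}.
\end{proof}

\end{document}
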